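\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\D}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Lk}{Lk}
\DeclareMathOperator{\Perf}{Perf}
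\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ch}{ch}

\title[The complex of helices on a del Pezzo surface]{The complex of helices on a del Pezzo surface and mutations of non-commutative crepant resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that any two geometric helices on a del Pezzo surface are joined by tilts alone, and that all relations among tilts follow from squares and pentagons. To do so we prove that the simplicial complex of helices is contractible and compute the homotopy types of its links. The same ideas give an isolated threefold hypersurface singularity with two non-commutative crepant resolutions which are not connected by mutations. This disproves a conjecture of Hara and Hirano.
\end{abstract}

\maketitle

\section{Introduction}

Tilting replaces one projective module of an algebra by a complex, and so produces a new algebra with the same derived category. For three-dimensional Calabi-Yau algebras it lifts quiver mutation, and can be viewed as a non-commutative flop. Bridgeland and Stern \cite{BS} used helices on del Pezzo surfaces to find a class of such algebras in which the process can be repeated indefinitely. Each surface thus gives an infinite graph of algebras.

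This paper describes the topology of that graph (Theorems \ref{main} and \ref{complex}). It then shows that the most basic property of the graph, connectedness, fails for a singularity only slightly more general than a del Pezzo cone (Theorem \ref{counter}).

\subsection*{Notation}
We work over $\C$. Throughout, $Z$ is a smooth del Pezzo surface with canonical bundle $\omega$ and degree $d=K_Z^2$. The rank of $K(Z)$ is $n=12-d$. Degrees, and slopes $\mu=\deg/r$, are measured against $-K_Z$.

\subsection{Helices and tilting}
A \emph{geometric helix} on $Z$ is a sequence of sheaves $(E_i)_{i\in\Z}$ such that $E_{i-n}=E_i\otimes\omega$, any $n$ consecutive terms form a full exceptional collection (a \emph{thread}), and $\Ext^{>0}(E_i,E_j)=0$ for $i<j$. We identify helices with the same set of members. Pulling a thread back to the total space of $\omega$ and taking endomorphisms gives the rolled-up helix algebra. The vertices of its quiver are the $E_i$ up to twisting by $\omega$.

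The main theorem of Bridgeland and Stern \cite[Theorem 1.7]{BS} says that this quiver has no loops or 2-cycles, and that the tilt of the algebra at any vertex comes from another geometric helix. Joining each helix to its $n$ tilts defines a graph $\Gamma(Z)$.

Bousseau \cite{Bo} and, independently, Nordskova and Van den Bergh \cite{NV} recently proved that any two geometric helices are related by tilts together with tensor products by line bundles. Both proofs pass through a classification of lattice polygons. We remove the second operation, prove a relative version, and find all the relations.

\begin{thm}\label{main}
Let $Z$ be a del Pezzo surface.
\begin{itemize}
\item[(a)] Any two geometric helices on $Z$ are related by a sequence of tilts. The sequence can be chosen so that every bundle common to the two helices belongs to all the intermediate ones.
\item[(b)] Tilting alternately at two vertices joined by $a$ arrows returns to the original helix after $4+a$ steps if $a\leq1$, and never if $a\geq2$. Attaching discs to $\Gamma(Z)$ along these squares and pentagons gives a simply-connected complex.
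\end{itemize}
\end{thm}

\subsection{The complex of helices}
Define a simplicial complex $\Delta=\Delta(Z)$ as follows. Its vertices are the exceptional bundles on $Z$, up to twisting by $\omega$. Two vertices are \emph{compatible} if they are represented by an exceptional pair $(A,B)$ with $\mu(A)\leq\mu(B)\leq\mu(A)+d$. The simplices are the sets of pairwise compatible vertices. We shall see that the maximal simplices are the geometric helices, and that $\Gamma(Z)$ is the dual graph. Theorem \ref{main} is a consequence of the following result.

\begin{thm}\label{complex}
The complex $\Delta(Z)$ is contractible. Let $\sigma$ be a non-empty simplex with $n-k$ vertices, where $k\geq1$. If the link of $\sigma$ is finite, it is homotopy equivalent to $S^{k-1}$. If it is infinite, it is either contractible or homotopy equivalent to $S^{k-3}$. The last case requires $d\leq4$ and $k\geq6$, and it occurs on every del Pezzo surface with $d\leq4$.
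\end{thm}

The first alternatives resemble what is known for cluster complexes of Dynkin and Euclidean quivers \cite{QT}. The spheres $S^{k-3}$ are the source of the next theorem.

\subsection{Non-commutative crepant resolutions}
Let $R$ be a complete local isolated Gorenstein singularity of dimension three. A reflexive module $M$ is \emph{modifying} if $\End_R(M)$ is Cohen-Macaulay. If $\End_R(M)$ also has finite global dimension, it is a \emph{non-commutative crepant resolution} (NCCR). Such an $M$ is maximal modifying, and it can be mutated at any indecomposable summand \cite{IW}. Mutation gives another NCCR, exchanging that summand for a new one and keeping the others. For the cone over $Z$ this operation is the tilting of helices \cite{NV}.

Hara and Hirano conjectured that all maximal modifying $R$-modules are connected by such mutations, as minimal models are connected by flops. (This is Conjecture 1.3 of \cite{HH}, in the equivalent form given by their Theorem 1.4.) For terminal singularities it is a theorem of Iyama and Wemyss; see \cite[Section 1.2]{HH}. In general it is false, even if one only asks for the algebras to be connected.

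\begin{thm}\label{counter}
There is an isolated canonical hypersurface singularity $R=\C[[x,y,z,w]]/(f)$, with $\Cl(R)\cong\Z$ and an NCCR $\Lambda=\End_R(M)$, having the following properties.
\begin{itemize}
\item[(a)] The modules $(M\otimes L)^{**}$, for $L\in\Cl(R)$, lie in distinct mutation classes.
\item[(b)] No NCCR obtained from $\Lambda$ by mutations is Morita equivalent over $R$ to the NCCR $\Lambda^{\mathrm{op}}=\End_R(M^*)$.
\end{itemize}
\end{thm}

Part (b) concerns $R$-algebras. We do not claim that the two classes contain no pair of abstractly isomorphic rings.

\subsection{An example}
Take $d=4$. There are ten conic classes on $Z$, forming five pairs with sum $-K_Z$. The corresponding line bundles are compatible with $\OO$, and two of them are compatible with each other unless they form a pair. They therefore span the boundary of a five-dimensional cross-polytope in the link of $\OO$. This is a sphere $S^4$, and here $k=7$.

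Such spheres arise because, in low degree, simplices avoid the first Chern classes of certain vertices. On a smooth surface the avoided locus has large codimension. On a singular del Pezzo surface of Picard rank two it can separate the simplices into several groups.

\subsection{Methods}
Our surgery on bundles imitates Hatcher's surgery on arcs \cite{Ha}, and we use it through descending links, as in \cite{BB}. The function $Q$ of Section \ref{rr} is the one behind the Dr\'ezet-Le Potier curve \cite{DLP}. The curve $m$ of Section \ref{transport} is a relative of the Hille-Perling polygons \cite{HP} used in \cite{NV}. Section \ref{singular} uses Langton's elementary modifications \cite{La}, and its key step, Proposition \ref{wall}, extends a theorem of Dao \cite{Da}. No results of \cite{Bo,NV} on connectedness are used.

\section{Stable sheaves and surgery}

In this section we express compatibility numerically, and show how to resolve an incompatible pair of bundles.

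\subsection{Riemann-Roch}\label{rr}
Put $\K=K(Z)\otimes\R$ and $\psi=(r,\deg)\colon\K\to\R^2$. Write $\langle-,-\rangle$ for the determinant on $\R^2$. Let $V=K_Z^\perp\subset\Pic(Z)\otimes\R$, with the Euclidean product given by minus the intersection form. For $x\in\K$ of nonzero rank, define $\xi(x)\in V$ and $\eps(x)\in\R$ by
\[c_1(x)/r(x)=-\mu(x)K_Z/d+\xi(x),\qquad \eps(x)=-\chi(x,x)/r(x)^2.\]
We call a class of rank one a \emph{point}. The functions $(\mu,\xi,\eps)$ are coordinates on the space of points. Twisting by $\omega^{-1}$ adds $d$ to $\mu$ and fixes $\xi$ and $\eps$.

Riemann-Roch gives $\chi(x,y)-\chi(y,x)=\langle\psi x,\psi y\rangle$ and
\begin{equation}\label{RR}
-\frac{2\chi(x,y)}{r(x)r(y)}=t-\frac{t^2}{d}+|\xi(x)-\xi(y)|^2+\eps(x)+\eps(y),\qquad t=\mu(x)-\mu(y).
\end{equation}
For $u\in\ker\psi$ it gives
\begin{equation}\label{kernel}
\chi(u,u)=|c_1(u)|^2,\qquad \chi(x,u)=r(x)\big(\ch_2(u)+\xi(x)\cdot c_1(u)\big).
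\end{equation}
Let $G$ be the $d$-periodic function equal to $t-t^2/d$ on $[0,d]$. It is even, and $0\leq G\leq d/4$. Put
\[Q(x,y)=G(\mu(x)-\mu(y))+|\xi(x)-\xi(y)|^2+\eps(x)+\eps(y)\]
and $e(x,y)=\frac12r(x)r(y)Q(x,y)$. Then $Q$ is symmetric, is unchanged when either argument is twisted by $\omega$, and
\begin{equation}\label{chi}
e(x,y)=-\chi(x,y)\quad\text{if }0\leq\mu(x)-\mu(y)\leq d.
\end{equation}
For $z\in V$ put $\pi_z(x)=\eps(x)+|\xi(x)-z|^2$. If $w_i\geq0$ have sum $1$, then the formula for a variance and the inequality $G\geq0$ give
\begin{equation}\label{bary}
\sum_iw_i\pi_z(x_i)\leq\frac12\sum_{i,j}w_iw_jQ(x_i,x_j)\quad\text{for }z=\sum_iw_i\xi(x_i).
\end{equation}

\subsection{Exceptional bundles}\label{exc}
We need the following facts. Parts (a)--(c) are due to Gorodentsev and to Kuleshov and Orlov \cite{KO}; see also \cite[Section 8.1]{BS}. Part (d) is in \cite[Section 4]{NV}.

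\begin{thm}\label{known}
\begin{itemize}
\item[(a)] An exceptional object on $Z$ is a shift of a $\mu$-stable bundle, or of a line bundle on a $(-1)$-curve.
\item[(b)] If $(A,B)$ is an exceptional pair of bundles and $\mu(A)\leq\mu(B)$, then $\Ext^{>0}(A,B)=0$.
\item[(c)] Every exceptional collection extends to a full one.
\item[(d)] A full exceptional collection of sheaves is a thread of a geometric helix precisely if it consists of bundles with $\mu(E_1)\leq\dots\leq\mu(E_n)\leq\mu(E_1)+d$.
\end{itemize}
\end{thm}

A \emph{window} is an interval $J=(s,s+d)$ with $s$ irrational. Once a window is chosen, we represent each vertex of $\Delta$ by the unique bundle with slope in $J$.

Fix $\alpha\in\Pic(Z)\otimes\R$ whose coordinates, together with $1$, are linearly independent over $\mathbb Q$. For a torsion-free sheaf $A$ put
\[\zeta(A)=\big(\chi(A)+\alpha\cdot c_1(A)\big)/r(A),\qquad\gamma(A)=(\mu(A),\zeta(A)).\]
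Sheaves with the same value of $\zeta$ have proportional classes. Order the values of $\gamma$ lexicographically, and call $A$ \emph{stable} if every proper nonzero subsheaf has smaller $\gamma$. This is twisted Gieseker stability. By the usual arguments \cite[Sections 1.3, 1.5]{HL}, every torsion-free sheaf has a filtration whose factors are stable with non-increasing $\gamma$. Exceptional bundles are stable.

\begin{lemma}\label{stable}
Let $A$ and $B$ be stable sheaves with slopes in $J$.
\begin{itemize}
\item[(a)] If $\eps(A)<0$, then $A$ is an exceptional bundle and $\eps(A)=-1/r(A)^2$.
\item[(b)] If $A\not\cong B$ and $\gamma(A)\geq\gamma(B)$, then $e(A,B)=\dim\Ext^1(A,B)$. In particular $Q(A,B)\geq0$.
\item[(c)] Distinct vertices $A$ and $B$ are compatible precisely if $Q(A,B)=0$. In that case $\Ext^1(A,B)=\Ext^1(B,A)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
By Serre duality, $\Ext^2$ vanishes between sheaves whose stable factors have slopes in $J$. Stable sheaves are simple, which gives (a). In (b) we have $\Hom(A,B)=0$, so \eqref{chi} applies. Part (c) follows from (b), \eqref{chi} and Theorem \ref{known}(b).
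\end{proof}

It follows that an exceptional bundle $E$ is the only stable sheaf with its value of $\gamma$, since $Q(E,E)<0$. In particular it is determined by its class.

A simplex, ordered by slope, is an exceptional collection. By Theorem \ref{known}, the simplices with $n$ vertices are exactly the geometric helices.

The tilt at a vertex $E$ replaces a suitable thread $(\E_{-1},E,\E_1)$ by $(E',\E_{-1},\E_1)$, where $E'=L_{\E_{-1}}(E)[-1]$ \cite[Remark 7.7]{BS}. The bundle $E'$ is a new vertex. Indeed $\mu(E)-d\leq\mu(E')\leq\mu(E)$, so otherwise it would be $E$ or $E\otimes\omega$. But modulo the other members of the thread $(\E_1\otimes\omega,\E_{-1},E)$ we have $[E']=-[E]$ and $[E\otimes\omega]=[E]$.

\subsection{Surgery}
For a simplex $\sigma$, possibly empty, let $\mathcal S_\sigma$ be the set of stable sheaves $X$ with slope in $J$ which either belong to $\sigma$ or satisfy $Q(X,E)=0$ for all $E\in\sigma$. The exceptional members outside $\sigma$ are the vertices of the link $\Lk\sigma$. By convention $\Lk\emptyset=\Delta$.

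\begin{lemma}\label{surgery}
Let $A$ and $B$ be distinct incompatible vertices of $\Lk\sigma$, with $\gamma(A)>\gamma(B)$. There are sheaves $X_1,\dots,X_p\in\mathcal S_\sigma$, different from $A$ and $B$, such that
\begin{itemize}
\item[(a)] $\sum[X_i]=[A]+[B]$ and $\mu(B)\leq\mu(X_i)\leq\mu(A)$;
\item[(b)] $\sum e(X_i,A)=\sum e(X_i,B)=e(A,B)-1$;
\item[(c)] if $\mu(B)<\mu(A)$, then $\mu(X_i)<\mu(A)$ for all $i$.
\end{itemize}
\end{lemma}

\begin{proof}
Take a non-split extension $0\to B\to X\to A\to0$, and let $X_1,\dots,X_p$ be the stable factors of $X$, with $X_1\subset X$. Then $\gamma(B)\leq\gamma(X_i)\leq\gamma(A)$, so (a) holds. If $\gamma(X_1)=\gamma(A)$, then $X_1\cong A$ splits the extension. The same applies to $X_p$ and $B$, so no $X_i$ is $A$ or $B$. By \eqref{chi}, the sums in (b) are $-\chi(A,X)$ and $-\chi(X,B)$, and both equal $e(A,B)-1$.

Suppose that $\mu(B)<\mu(X_1)=\mu(A)$. The sheaf $X_1$ is saturated in $X$, hence locally free. It embeds in the $\mu$-stable bundle $A$, and so has the same rank and degree. The embedding is then an isomorphism, a contradiction. This proves (c).

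Finally take $E\in\sigma$. By Lemma \ref{stable}(c), $\Ext^1(X,E)=\Ext^1(E,X)=0$. Let $X'\subset X$ be the part of the filtration with $\gamma>\gamma(E)$. Then $\Ext^1(X',E)=0$, because $\Ext^2(X/X',E)=0$. Also $\Hom(X',E)=0$, so $\chi(X',E)=0$. Thus the non-negative numbers $e(X_i,E)$, taken over the factors of $X'$, have sum zero and all vanish. Dually, $e(X_i,E)=0$ for the factors with $\gamma<\gamma(E)$. Any remaining factor is $E$. Hence $X_i\in\mathcal S_\sigma$.
\end{proof}

\section{Morse functions}

Here we use surgery to find contractible pieces of $\Delta$ and its links, and then prove that $\Delta$ is contractible.

\subsection{Descending links}
\begin{defn}
A \emph{Morse function} for $\sigma$ is a map $\pi\colon\mathcal S_\sigma\to\R$ such that
\begin{itemize}
\item[(M1)] $\pi\geq0$ on $\sigma$ and on non-exceptional sheaves;
\item[(M2)] for each $c<0$ the set $\{\pi\leq c\}$ is finite;
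\item[(M3)] $\sum r(X_i)\pi(X_i)\leq r(A)\pi(A)+r(B)\pi(B)$ whenever $A$ and $B$ are vertices of $\Lk\sigma$ and the $X_i\in\mathcal S_\sigma$ satisfy Lemma \ref{surgery}(a).
\end{itemize}
\end{defn}

To break ties, let $\prec$ be the lexicographic order given by $(\pi,\zeta)$. It is a total order on vertices.

\begin{lemma}\label{descent}
Let $\pi$ be a Morse function for $\sigma$, and let $\rho$ be a simplex of $\Lk\sigma$, possibly empty. Let $E$ be a vertex of $\Lk(\sigma\cup\rho)$ with $\pi(E)<0$, and suppose that no vertex of $\rho$ is lower than $E$. If $\Lk(\sigma\cup\rho)$ has a vertex lower than $E$, then so does $\Lk(\sigma\cup\rho\cup\{E\})$. Here ``lower'' may refer throughout either to $\pi$ or to $\prec$.
\end{lemma}

\begin{proof}
Choose a lower vertex $F$ with $e(E,F)$ minimal, and suppose that $e(E,F)>0$. Apply Lemma \ref{surgery} to $E$, $F$ and the simplex $\sigma\cup\rho$. By (M3) and the additivity of $r\zeta$, the rank-weighted average of the $X_i$ is lower than $E$. Hence some $X_i$ is lower than $E$. By (M1) it is exceptional and is not in $\sigma$, and by assumption it is not in $\rho$. So it is a vertex of $\Lk(\sigma\cup\rho)$ with $e(E,X_i)<e(E,F)$, a contradiction.
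\end{proof}

\begin{prop}\label{negative}
The full subcomplex of $\Lk\sigma$ on the vertices with $\pi<0$ is empty or contractible.
\end{prop}

\begin{proof}
Order these vertices by $\prec$. By (M2) each has finitely many predecessors. Let $I$ be a finite initial segment, and let $\rho$ be a possibly empty simplex of $\Lk\sigma$ whose vertices lie above $I$. Write $I_\rho$ for the full subcomplex on the vertices of $I$ compatible with $\rho$. We show by induction on $|I|$ that $I_\rho$ is empty or contractible. The case $\rho=\emptyset$ gives the result.

Suppose that $I_\rho$ has at least two vertices. Let $E$ be the highest, and let $I'$ be the set of its predecessors in $I$. Then $I_\rho$ is the union of $I'_\rho$ and the cone on $I'_{\rho\cup\{E\}}$. The latter complex is non-empty by Lemma \ref{descent}. By induction both $I'_\rho$ and $I'_{\rho\cup\{E\}}$ are contractible, and so is $I_\rho$.
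\end{proof}

We extend Morse functions linearly over the simplices of $\Lk\sigma$.

\begin{lemma}\label{compare}
Let $(\pi_p)$ be Morse functions for $\sigma$, depending continuously on a point $p$ of a manifold $\cP$. Suppose that
\begin{itemize}
\item[(i)] each $\pi_p$ is negative at some vertex of $\Lk\sigma$;
\item[(ii)] for each $x\in|\Lk\sigma|$ the set $\{p:\pi_p(x)<0\}$ is non-empty and contractible.
\end{itemize}
Then $\Lk\sigma$ is homotopy equivalent to $\cP$.
\end{lemma}

\begin{proof}
The set $\{(x,p):\pi_p(x)<0\}$ is open in $|\Lk\sigma|\times\cP$, so its two projections are Serre microfibrations. The fibre over $p$ deformation retracts linearly onto the subcomplex of Proposition \ref{negative}. Thus all fibres of both projections are contractible. A Serre microfibration with weakly contractible fibres is a Serre fibration \cite[Lemma 2.2]{We}, so both projections are weak equivalences.
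\end{proof}

\subsection{Contractibility}
\begin{lemma}\label{power}
For $z\in V$, the function $\pi_z$ is a Morse function for the empty simplex. Its minimum is negative, and the vertices attaining it form a simplex.
\end{lemma}

\begin{proof}
Property (M1) is Lemma \ref{stable}(a). The inequality $\pi_z\leq c<0$ bounds $r$ and $\xi$, which gives (M2). By \eqref{RR}, $r\pi_z$ is the sum of a linear function and $r\mu^2/d$. So (M3) follows from the convexity of $\mu^2$.

We must find an exceptional bundle $A$ with $|\xi(A)-z|<1/r(A)$. Suppose first that $d=1$. Then $\xi(\Pic Z)$ is the lattice $E_8$. Every point of $V$ is at distance less than $1$ from this lattice, apart from the lattice translates of the points $u/2$ with $u\in E_8$ and $|u|^2=4$ \cite[Chapter 4, Section 8.1]{CS}. So a line bundle will do unless, after twisting, $z=u/2$.

In that case put $L=\OO(u-K_Z)$. It has degree $1$ and square $-3$. An effective divisor of degree $1$ is irreducible and has square at least $-1$, so $H^0(L)=0$. Serre duality and Riemann-Roch now give $H^*(L)=0$ and $H^*(L^{-1})=\C[-1]$. Hence $(L,\OO)$ is an exceptional pair. Its mutation is an extension of $L$ by $\OO$, which is an exceptional bundle with $\xi=u/2$.

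If $d\geq2$, blowing up $d-1$ points shows that $\xi(\Pic Z)$ is an orthogonal projection of $E_8$ along a nonzero subspace. Then $z$ has a preimage outside the above discrete set, and a line bundle will do.

Finally let $A$ and $B$ be distinct vertices attaining the minimum. If their slopes agree, then $|\xi(A)-\xi(B)|<1/r(A)+1/r(B)$ gives $e(A,B)<1$, so they are compatible. If their slopes differ and they are incompatible, Lemma \ref{surgery}(c) makes the inequality (M3) strict. Then some $X_i$ lies below the minimum, which is absurd.
\end{proof}

\begin{prop}\label{contractible}
The complex $\Delta$ is contractible.
\end{prop}

\begin{proof}
Apply Lemma \ref{compare} to the functions $\pi_z$ with $\cP=V$. Condition (i) is part of Lemma \ref{power}. For $x=\sum w_iA_i\in|\Delta|$, the set of $z$ with $\pi_z(x)<0$ is convex. It contains $\sum w_i\xi(A_i)$ by \eqref{bary}, since $Q(A_i,A_j)$ is zero for $i\neq j$ and negative for $i=j$.
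\end{proof}

\section{Links}

In this section we complete the proof of Theorem \ref{complex}. Fix a non-empty simplex $\sigma$ with $n-k$ vertices, where $k\geq1$, and let $\tilde\sigma$ be the set of all bundles representing them.

\subsection{Transport}\label{transport}
For $t\in\R$, let $\D_t\subset D^b(Z)$ be the right orthogonal to the members of $\tilde\sigma$ with slopes in $(t,t+d]$. Let $\K_t\subset\K$ be its real Grothendieck group, which has dimension $k$. By \eqref{chi}, a class $x$ of slope $t$ lies in $\K_t$ precisely if $Q(x,E)=0$ for all $E\in\sigma$.

Suppose that $t$ is the slope of some members $E$ of $\tilde\sigma$. These are mutually orthogonal. By Serre duality, left mutation through them is an equivalence $\D_t\to\D_{t-\delta}$ for small $\delta>0$. On classes it is $x\mapsto x-\sum\langle\psi E,\psi x\rangle E$.

Fix a window $J=(s,s+d)$. Composing these equivalences and their inverses gives equivalences $\Phi_t\colon\D_t\to\D_s$ for all $t$, and matrices $g_t\in SL_2(\Z)$ with $\psi\circ\Phi_t=g_t\circ\psi$. The plane curve $m(t)=g_t(1,t)$ is continuous and piecewise linear, and satisfies
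\begin{equation}\label{hill}
\langle m,m'\rangle=1,\qquad m''=-\sum_{E\in\tilde\sigma}r(E)^2\,\delta_{\mu(E)}\,m.
\end{equation}
So $m$ turns anticlockwise about the origin. It meets every line through the origin: otherwise some function $\langle v,m\rangle$ would be positive, concave and non-constant on $\R$.

Write $x\mapsto\bar x$ for the projection $\K\to\K_s$ along the span of $\sigma$. For $t\in J$ it agrees with $\Phi_t$ on $\K_t$. Thus $\psi(\bar x)=r(x)m(t)$ if $x\in\K_t$ has slope $t$. Moreover
\begin{equation}\label{bar}
\chi(\bar x,\bar y)=\chi(x,y)\quad\text{for }x\in\K_t,\ y\in\K_{t'},\ s<t'\leq t<s+d.
\end{equation}
Indeed $\chi(\bar x,\bar y)=\chi(x,\bar y)$. The class $\bar y-y$ is a combination of the $E\in\sigma$ of slope at most $t'$, and for these $\chi(x,E)=\chi(E\otimes\omega^{-1},x)=0$. By \eqref{bar} and Lemma \ref{stable}(b), the map $A\mapsto\bar A$ is injective on the vertices of $\Lk\sigma$.

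\begin{lemma}\label{exists}
Let $X\in\D_s$ be exceptional, and suppose that $\psi(X)$ is a positive multiple of $m(t)$. Then some bundle $A$ of slope $t$ represents a vertex of $\Lk\sigma$ and has $\Phi_t[A]=[X]$. In particular $\Lk\sigma$ is non-empty, so every maximal simplex of $\Delta$ has $n$ vertices.
\end{lemma}

\begin{proof}
The exceptional object $\Phi_t^{-1}(X)\in\D_t$ has positive rank and slope $t$, so it is an even shift of such a bundle. By Theorem \ref{known}(c), $\D_s$ contains an exceptional object $X$, and $\psi(X)\neq0$ by part (a) of that theorem. The first statement applies to $X$ or to $X[1]$.
\end{proof}

Let $\Theta\subset\R$ be the set of slopes of points $P$ such that $\eps(P)\geq0$ and $Q(P,E)=0$ for all $E\in\sigma$. These conditions bound $\xi(P)$ and $\eps(P)$, so $\Theta$ is closed. It is also $d$-periodic.

\begin{lemma}\label{sturm}
\begin{itemize}
\item[(a)] If $t\in\Theta$ and $t<a<b\leq t+d$, then $\langle m(a),m(b)\rangle>0$.
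\item[(b)] If $\Theta=\R$, then $d\leq4$ and $k\geq6$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $P$ be a point as above, of slope $t$. Let $E_i$ be the members of $\tilde\sigma$ with slopes $t_i\in(t,t+d]$, and let $r_i$ be their ranks. The Dirichlet Green's function of $-y''$ on $[t,t+d]$ is
\[g(a,b)=\tfrac12\big(G(a-t)+G(b-t)-G(a-b)\big).\]
The equations $Q(P,E_i)=0$ and $Q(E_i,E_j)=-2\delta_{ij}/r_i^2$ give
\begin{equation}\label{gram}
\delta_{ij}/r_i^2-g(t_i,t_j)=(\xi(E_i)-\xi(P))\cdot(\xi(E_j)-\xi(P))+\eps(P).
\end{equation}
So the matrix on the left is positive semi-definite.

(a) The function $y=\langle m(a),m(-)\rangle$ is positive just to the right of $a$. Suppose that its next zero is $b\leq t+d$. Put $z_i=r_i^2y(t_i)$ if $t_i\in(a,b)$, and $z_i=0$ otherwise. By \eqref{hill}, $y=\sum z_jg_0(-,t_j)$ on $[a,b]$, where $g_0$ is the Green's function of that interval. We have $g_0<g$ on $(a,b)^2$, and the $z_i$ are non-negative and not all zero. Hence
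\[\sum z_i^2/r_i^2=\sum z_iz_j\,g_0(t_i,t_j)<\sum z_iz_j\,g(t_i,t_j),\]
contradicting \eqref{gram}.

(b) Take $t=\mu(E)-d/2$ with $E\in\sigma$. Evaluate \eqref{gram} on the vector with entries $r_i^2$ at the bundles of slope $\mu(E)$, and $0$ elsewhere. This shows that $\sum r_i^2\leq4/d$, the sum being over the bundles of that slope. Hence $d\leq4$, and all ranks are $1$ unless $d=1$, when rank $2$ is also possible.

If $d=1$, there are at most four vertices of integer slope and one other. If $d=2$ or $3$, there are at most four or three vertices respectively. If $d=4$, the diagonal entry of \eqref{gram} at $E$ vanishes, so its whole row does. Any other vertex then has slope $t$ modulo $d$, and there are at most two vertices. In all cases $|\sigma|\leq6-d$, so $k\geq6$.
\end{proof}

\subsection{The case $\Theta\neq\R$}
Choose the window with $s\notin\Theta$. Let $D$ be the set of points $P$ with slope in $J$ such that $\eps(P)\geq0$, $Q(P,E)=0$ for all $E\in\sigma$, and $Q(P,A)\geq0$ for all vertices $A$ of $\Delta$. It is compact, because $s\notin\Theta$. By Lemma \ref{stable}, it contains $[X]/r(X)$ for every non-exceptional $X\in\mathcal S_\sigma$.

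The vertices of $\Lk\sigma$ have bounded $\xi$, so only finitely many have any given rank. Hence $D$ also contains every accumulation point of the points $[A]/r(A)$, where $A$ runs over these vertices.

\begin{lemma}\label{separate}
Let $A_i$ be the vertices of a simplex of $\Lk\sigma$, let $P_j\in D$, and let $a_i,c_j>0$. Then $\sum a_i\bar A_i\neq\sum c_j\bar P_j$ unless both sums are empty.
\end{lemma}

\begin{proof}
Suppose that both sums equal $v$, and let $t$ be the largest slope which occurs. If $t=\mu(A_i)$, then by \eqref{bar} the left side gives $\chi(\bar A_i,v)=a_i>0$, and the right side gives $\chi(\bar A_i,v)\leq0$. So $t$ is the slope of some $P_j$, and $t-d\in\Theta$. By Lemma \ref{sturm}(a), $\langle m(a),m(b)\rangle>0$ for $s\leq a<b\leq t$.

The linear form $y(x)=\langle m(s),\psi x\rangle$ on $\K_s$ is therefore positive on each $\bar P_j$. The quadratic form $\chi(x,x)$ is positive definite on $\ker y$. For if $x\in\ker y$ has $\psi(x)\neq0$, then it has slope $s\notin\Theta$. If $\psi(x)=0$, use \eqref{kernel} and the fact that the class of a skyscraper sheaf is not in $\K_s$.

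It follows that the cone $\{y>0,\ \chi(x,x)\leq0\}$ is convex. It contains the $\bar P_j$, so $v\neq0$ and $\chi(v,v)\leq0$. But then the left sum is non-empty, and \eqref{bar} gives
\[\chi(v,v)=\sum a_i^2+\sum_{\mu(A_i)<\mu(A_j)}a_ia_j\langle\psi\bar A_i,\psi\bar A_j\rangle>0.\qedhere\]
\end{proof}

\begin{prop}\label{linear}
If $D$ is non-empty, then $\Lk\sigma$ is contractible. If $D$ is empty, then $\Lk\sigma$ is finite and homotopy equivalent to $S^{k-1}$. If $k=1$, the link has exactly two vertices.
\end{prop}

\begin{proof}
Let $\cP_\sigma$ be the set of nonzero linear forms $\ell$ on $\K$ which vanish on $\sigma$ and are positive on $D$. It is open in $\K_s^*$. It is convex if $D\neq\emptyset$, and is $\R^k\setminus0$ otherwise. By the properties of $D$ noted above, each $\ell/r$ is a Morse function for $\sigma$, and the link is finite if $D=\emptyset$. It remains to check the conditions of Lemma \ref{compare}.

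Given $x=\sum w_iA_i\in|\Lk\sigma|$, put $v=\sum w_i\bar A_i/r(A_i)$. By Lemma \ref{separate}, the convex hull of the compact set $\{\bar P:P\in D\}\cup\{-v\}$ does not contain $0$. So some $\ell\in\cP_\sigma$ is negative on $v$. Such forms make up a convex set, which gives (ii).

We prove (i) by induction on $k$. Let $k=1$. By Lemma \ref{exists} the link has a vertex $A$, and tilting $\sigma\cup\{A\}$ at $A$ gives a second. The form $\chi$ is positive definite on the line $\K_s$, so $\Theta$ and $D$ are empty. Vertices give distinct classes of norm $1$ in this line. So there are exactly two, with opposite classes, and (i) holds.

Now let $k\geq2$, so that $\cP_\sigma$ is connected. The forms $\ell\in\cP_\sigma$ which are non-negative on all vertices of the link make up a closed subset, which is proper by (ii). Take such an $\ell$. If it vanished on a vertex $E$ of the link, it would lie in $\cP_{\sigma\cup\{E\}}$, defined using the same window. This would contradict the inductive hypothesis. So $\ell$ is strictly positive on the compact set consisting of $D$ and the points $[A]/r(A)$ for $A\in\Lk\sigma$. The subset is therefore open, and hence empty.
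\end{proof}

\subsection{The case $\Theta=\R$}
Take any window. Since $\psi(\K_s)$ contains every $m(t)$, it is all of $\R^2$. The subspace $\K^0=\K_s\cap\ker\psi$ has dimension $k-2\geq4$, and by \eqref{kernel} the form $\chi$ makes it a Euclidean space. Its left and right orthogonals in $\K_s$ agree. We can therefore write elements of $\K_s$ as $x=(\eta x,\psi x)\in\K^0\oplus\R^2$, with
\[\chi(x,y)=\eta x\cdot\eta y+\beta(\psi x,\psi y)\]
for some bilinear form $\beta$.

As $\Theta=\R$, we have $\beta(m(t),m(t))\leq0$ for all $t$. Since $m$ meets every line, $\|v\|=\sqrt{-\beta(v,v)}$ is a seminorm on $\R^2$. We claim that
\begin{equation}\label{reverse}
-\beta(m(t),m(t'))\geq\|m(t)\|\,\|m(t')\|\quad\text{for }t'\leq t\text{ in }J.
\end{equation}
Fix a unit vector $b\in\K^0$. Let $P\in\K_t$ be the point with $\bar P=(\|m(t)\|b,m(t))$, and define $P'\in\K_{t'}$ similarly. Then $\eps(P)=\eps(P')=0$, so $Q(P,P')\geq0$. By \eqref{chi} and \eqref{bar} this is \eqref{reverse}.

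For $X\in\mathcal S_\sigma$, abbreviate $\eta_X=\eta\bar X$ and $N_X=\|\psi\bar X\|$. A vertex $A$ of the link has $|\eta_A|^2=N_A^2+1$. Compatible vertices have $\eta_A\cdot\eta_B\geq N_AN_B$, by \eqref{bar} and \eqref{reverse}. So for a non-empty simplex $\{A_i\}$ of the link and $a_i>0$,
\begin{equation}\label{cap}
\Big|\sum a_i\eta_{A_i}\Big|>\sum a_iN_{A_i}.
\end{equation}

\begin{prop}\label{wrap}
If $\Theta=\R$, then $\Lk\sigma$ is homotopy equivalent to $S^{k-3}$.
\end{prop}

\begin{proof}
For $b$ in the unit sphere of $\K^0$, put $\pi^b(X)=(N_X-b\cdot\eta_X)/r(X)$. We check that this is a Morse function for $\sigma$. It vanishes on $\sigma$, and $|\eta_X|\leq N_X$ for non-exceptional $X$, so (M1) holds. On vertices $r\pi^b\geq-1$, so $\pi^b\leq c<0$ bounds the rank, and (M2) holds. In the situation of (M3), Lemma \ref{sturm}(a) shows that each $\psi\bar X_i$ is a non-negative combination of $\psi\bar A$ and $\psi\bar B$. Their sum is $\psi\bar A+\psi\bar B$, so the triangle inequality gives $\sum N_{X_i}\leq N_A+N_B$, as required.

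We apply Lemma \ref{compare}. By \eqref{cap}, the sets in condition (ii) are non-empty open spherical caps, each contained in a hemisphere. For (i) it is enough, again by \eqref{cap}, to write any unit vector as $b=\sum a_i\eta_{A_i}$ with $\{A_i\}$ a simplex of the link and $a_i>0$. For then $\sum a_i(N_{A_i}-b\cdot\eta_{A_i})<0$.

We first find $z\in V$ such that $\pi_z$ attains its minimum on all of $\sigma$. For $t\in J$, let $P_t\in\K_t$ be the point with $\bar P_t=(0,m(t))$. It has $\eps(P_t)\geq0$. The function $Q(P_t,-)$ vanishes on $\sigma$, and is non-negative on the vertices of the link by \eqref{reverse}. Its average over $t\in J$ is $\pi_z+\kappa$, where $z$ is the average of $\xi(P_t)$ and $\kappa>0$ is a constant. Thus $\pi_z=-\kappa$ on $\sigma$, and $\pi_z\geq-\kappa$ on the link. If any vertex of $\Delta$ had $\pi_z<-\kappa$, then Lemma \ref{descent}, applied to the vertices of $\sigma$ in turn, would give such a vertex in the link. So the minimum is $-\kappa$.

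Now fix $E\in\sigma$, and put $z(u)=z+c_1(u)$ for $u\in\K^0$. Since $\chi(E,u)=0$, formula \eqref{kernel} shows that for every vertex $A$ of $\Delta$,
\[\pi_{z(u)}(A)-\pi_{z(u)}(E)=\pi_z(A)-\pi_z(E)-2\,u\cdot\eta\bar A/r(A).\]
This vanishes for $A\in\sigma$. Let $U\subset\K^0$ be the closed convex set on which it is non-negative for all $A$. Then $0\in U$. For $u\in U$ we have $\pi_{z(u)}(E)<0$ by Lemma \ref{power}, so $|z(u)-\xi(E)|<1$. Hence $U$ is compact.

Let $u_0\in U$ maximise $b\cdot u$. The minimum of $\pi_{z(u_0)}$ is negative, so by (M2) only finitely many of the inequalities defining $U$ are relevant near $u_0$. By Farkas' lemma, $b=\sum a_i\,\eta\bar A_i$, where $a_i>0$ and the $A_i\notin\sigma$ are vertices at which $\pi_{z(u_0)}$ attains its minimum. By Lemma \ref{power}, the $A_i$ and $\sigma$ together form a simplex.
\end{proof}

\begin{proof}[Proof of Theorem \ref{complex}]
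Combine Propositions \ref{contractible}, \ref{linear} and \ref{wrap} with Lemma \ref{sturm}(b). Every simplex with $n-1$ vertices lies in exactly two maximal ones, so a finite link has nonzero mod $2$ homology in degree $k-1$. Hence the link is finite exactly when it is homotopy equivalent to $S^{k-1}$. Finally, if $d\leq4$ and $\sigma=\{\OO\}$, the points with coordinates $(t,0,1-G(t))$ show that $\Theta=\R$.
\end{proof}

\section{Relations among tilts}

We now know that $\Gamma(Z)$ is the dual graph of $\Delta$. To prove Theorem \ref{main} it remains to identify the one-dimensional links.

\begin{lemma}\label{pentagon}
Let $\sigma$ be obtained from a geometric helix by deleting two vertices joined by $a$ arrows. Then $\Lk\sigma$ is a cycle of length $4+a$ if $a\leq1$, and an infinite line otherwise.
\end{lemma}

\begin{proof}
By Theorem \ref{complex} the link is a connected graph of valency two. Take the thread with slopes in $J$. The two members of its dual collection corresponding to the deleted vertices form an exceptional pair $(X,X')$ in $\D_s$. Their classes are a basis of $K(\D_s)$, and $|\chi(X,X')|=a$ by \cite[Section 1.2 and Lemma 3.7]{BS}.

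If $a=0$ there are four classes of norm $1$. So the link has at most four vertices. It contains no triangle, so it is a square.

If $a\geq1$, then $\psi$ is injective on $\K_s$. Suppose that the link is finite, and let $A$ be a vertex of least slope. Its neighbours $B$ and $B'$ satisfy $\chi(\bar B,\bar A)=\chi(\bar B',\bar A)=0$, so $\bar B'=-\bar B$. Thus $m$ turns through at least half a revolution on $J$. By Lemma \ref{exists}, every exceptional object of $\D_s$ then has class $\pm\bar C$ for some vertex $C$ of the link. If $a\geq2$, mutations of $(X,X')$ give infinitely many such classes, so the link must be infinite.

If $a=1$ there are six classes $x_i$ of norm $1$, all represented by exceptional objects. In anticlockwise order they satisfy $\chi(x_j,x_i)=0$ precisely if $j-i\equiv1\bmod3$. By Lemma \ref{exists}, the vertices of the link, ordered by slope, give consecutive classes $x_1,\dots,x_N$ with $N\leq6$. Since $x_1$ has two neighbours, $N\geq5$. Since $x_2$ has only two, $N\neq6$.
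\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The complex $\Delta$ and all its links of positive dimension are connected. By induction on dimension, any two maximal simplices containing a simplex $\sigma$ are therefore joined by a chain of adjacent maximal simplices containing $\sigma$. This proves (a).

Let $\Delta_k$ be the order complex of the poset of non-empty simplices with at least $n-k$ vertices. Then $\Delta_1$ and $\Delta_{n-1}$ are the barycentric subdivisions of $\Gamma(Z)$ and $\Delta$. One obtains $\Delta_k$ from $\Delta_{k-1}$ by attaching a cone on the subdivided link of each simplex with $n-k$ vertices.

For $k\geq3$ these links are simply-connected, by Theorem \ref{complex}. Hence $\Delta_2$ is simply-connected, because $\Delta$ is. By Lemma \ref{pentagon}, $\Delta_2$ is obtained from $\Gamma(Z)$ by coning off the squares, the pentagons and some lines. Coning off a line does not change the homotopy type, so (b) follows.
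\end{proof}

\begin{remark}
The same argument finds the higher relations. The order complex of the simplices with finite link becomes $\Delta$ after coning off the infinite links. It is therefore 2-connected for every $Z$, and contractible if $d\geq5$.
\end{remark}

\section{The case of a singular del Pezzo surface}\label{singular}

In this section we prove Theorem \ref{counter}. The singularity has a crepant resolution whose exceptional divisor is a singular del Pezzo surface of degree one and Picard rank two.

\subsection{The singularity}
Let $C\subset\PP^2$ be a smooth cubic, and let $p\in C$ be a point of infinite order in the group law whose origin is a flex. Let $Y\subset\PP^2$ be the subscheme $8p\subset C$. Let $\nu\colon S\to\PP^2$ be the blow-up of $Y$, with exceptional Cartier divisor $\Sigma\cong\PP^1\times Y$.

Locally $Y$ has ideal $(a,b^8)$, so $S$ has one singular point, of type $A_7$. Its minimal resolution $\tilde S$ is obtained by blowing up eight infinitely near points of $C$. We have $\Pic S=\Z h\oplus\Z\Sigma$, where $h$ is the pullback of a line.

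The strict transform of $C$, again denoted $C$, avoids the singular point. It is anticanonical, with class $3h-\Sigma$ and square $1$. It meets $\Sigma$. A curve disjoint from $C$, with image of degree $j>0$, would give $3jp\sim jh$ on $C$, contrary to the choice of $p$. So $\OO_S(1)=\omega_S^{-1}$ is ample. Hence $S$ is a sextic $\{f_6=0\}\subset\PP(1,1,2,3)$ avoiding the singular points of that space \cite[Section 8.3]{Do}. Choose coordinates $x,y,z,w$ with $C=\{x=0\}$, and put
\[R=\C[[x,y,z,w]]/(f_6+x^7).\]

Let $X\to\Spec R$ be the blow-up with weights $(1,1,2,3)$. It is given by the equation $f_6+ux^7=0$. Its exceptional divisor $\{u=0\}$ is Cartier and isomorphic to $S$, and $\OO_X(1)=\OO_X(-S)$ restricts to $\OO_S(1)$. Since $x\neq0$ at the singular point of $S$, the scheme $X$ is regular. The discrepancy of $S$ is $7-6-1=0$. Thus $X$ is a crepant resolution, and $R$ is an isolated canonical singularity. Write $U=X\setminus S$ for the punctured spectrum.

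Since $H^{>0}(\OO_S(j))=0$ for $j\geq0$, we have $\Pic X=\Pic S$. So $\Cl(R)=\Pic X/\Z S=\Z h$, with $\Sigma\equiv3h$. For a nonzero reflexive module $N$, define $\lambda(N)\in\mathbb Q$ by
\[c_1(N)=\lambda(N)\,r(N)\,h.\]
The formulae of Section \ref{rr} apply, with $d=1$, to bundles on $S$, by pulling back to $\tilde S$. If a bundle on $X$ restricts to $N$ on $U$ and to $F$ on $S$, then $\xi(F)=\lambda(N)\xi(h)$.

Call a bundle on $S$ \emph{good} if its restriction to $C$ is semistable.

\begin{lemma}\label{curve}
Let $A$ and $B$ be bundles on $S$.
\begin{itemize}
\item[(a)] If $\Ext^{>0}(A,A)=0$, then $\End(A)=\End(A|_C)$. If moreover $A$ is indecomposable, it is good.
\item[(b)] If $\RHom(B,A)=0$, then $\RHom(A,B)=\RHom(A|_C,B|_C)$.
\item[(c)] If $A$ and $B$ are good and $\mu(A)>\mu(B)$, then $\Hom(A,B)=0$.
\item[(d)] Suppose that $A$ and $B$ are good and $\mu(B)>\mu(A)-1$. Then $\Ext^2(A,B)=0$. If also $\Ext^1(A,B)=0$, then $\Ext^{>0}(A,B(j))=0$ for all $j\geq0$.
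\end{itemize}
\end{lemma}

\begin{proof}
Use the sequence $0\to B(-1)\to B\to B|_C\to0$ and Serre duality. This gives (a) and (b), since indecomposable bundles on $C$ are semistable \cite{At}. In (c), a map would vanish to every order along $C$. In (d), the vanishing of $\Ext^2$ follows from (c). The rest follows by induction on $j$, since $\Ext^1(A|_C,B(j)|_C)=0$ for $j\geq1$.
\end{proof}

\subsection{A non-commutative crepant resolution}
The following method of lifting tilting bundles is standard.

\begin{lemma}\label{lift}
Let $T$ be a bundle on $S$ with $\Ext^{>0}(T,T(j))=0$ for all $j\geq0$. Then $T$ extends uniquely to a bundle $\cT$ on $X$. The module $M=H^0(U,\cT)$ is modifying, and it is indecomposable if $T$ is. If $T$ generates $\Perf S$, then $\End_R(M)$ is an NCCR.
\end{lemma}

\begin{proof}
Existence and uniqueness follow from deformation theory and Grothendieck's existence theorem. The theorem on formal functions gives $\Ext^{>0}(\cT,\cT)=0$. As $\omega_X$ is trivial, Grothendieck duality shows that $\End(\cT)$ is Cohen-Macaulay. It therefore equals $\End_R(M)$. An idempotent of $\End(\cT)$ which vanishes on $S$ is zero, which gives the claim about indecomposability.

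Suppose that $T$ generates. We claim that a bundle $\mathcal F$ on $X$ lies in the thick subcategory generated by $\cT$ whenever $F=\mathcal F|_S$ has a finite left resolution by sums of summands of $T$. Such a resolution gives $\Ext^{>0}(T,F(j))=0$ for $j\geq0$, and hence $\Ext^1(\cT,\mathcal F(1))=0$. So its first map lifts to a surjection onto $\mathcal F$. The kernel is a bundle whose restriction has a shorter resolution, and the claim follows by induction.

For $j\gg0$, the complex $\RHom(T,\OO_S(j))$ is an $\End(T)$-module of finite projective dimension. So the claim applies to $\OO_X(j)$, and $\cT$ is a tilting bundle. Since $X$ is regular, $\End(\cT)$ has finite global dimension.
\end{proof}

\begin{prop}\label{nccr}
There is an NCCR $\End_R(M)$ such that $M$ is a sum of four indecomposable modules, with $\lambda=-\frac13,-\frac13,0,-\frac38$.
\end{prop}

\begin{proof}
Put $B_1=\nu^*\OO(-1)$ and $B_2=\nu^*\Omega^1(1)$, and define a bundle $W$ of rank $8$ by
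\[0\to W\to H^0(\OO_\Sigma)\otimes\OO_S\to\OO_\Sigma\to0.\]
We have $R\nu_*\OO_S=\OO$, $R\nu_*\OO_\Sigma=\OO_Y$ and $R\nu_*\OO_\Sigma(\Sigma)=0$. Hence $\RHom(\OO_\Sigma,\nu^*(-))=0$ and $\RHom(\OO_S,W)=0$. It follows that the sequence $(B_1,B_2,W,\OO_S)$ is semi-orthogonal, and that
\[\RHom(W,W)=\RHom(\OO_\Sigma,\OO_\Sigma)=H^0(\OO_Y).\]
This is a local algebra in degree zero, so $W$ is indecomposable and good.

By Beilinson's theorem, the thick subcategory generated by the sequence contains every $\OO(jh)$. It contains $\OO_\Sigma\cong\OO_\Sigma(jh)$, and hence every $\OO(jh-\Sigma)$. These line bundles generate $\Perf S$, since the fibres of $\nu$ have dimension at most one \cite[Lemma 3.2.2]{VdB}. By Serre duality, $(\omega_S,B_1,B_2,W)$ is also a semi-orthogonal generating sequence. Its slopes are $-1,-3,-\frac32,-1$.

By Lemma \ref{curve}(a,b), $\RHom(\omega_S,B_i)$ is concentrated in degree $1$, with dimension $2$ for $i=1$ and dimension $1$ for $i=2$. Left mutation gives exceptional bundles $A_i$ of rank $3$, fitting into sequences
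\[0\to B_i\to A_i\to\Ext^1(\omega_S,B_i)\otimes\omega_S\to0.\]
Thus $(A_1,A_2,\omega_S,W)$ is a semi-orthogonal generating sequence of good bundles, with slopes $-\frac53,-\frac43,-1,-1$.

By Lemma \ref{curve}(b), the forward morphisms between members of different slopes lie in degree zero. The indecomposable bundle $W|_C$ is an iterated self-extension of a line bundle \cite{At}. That line bundle is not $\omega_S|_C$, because $\det W|_C=\OO_C(-8p)$ and $p$ has infinite order. So $\RHom(\omega_S,W)=0$.

All the slopes differ by less than $1$. By Lemma \ref{curve}(d), Lemma \ref{lift} applies to the sum of the four bundles. Their first Chern classes in $\Cl(R)$ are $-h,-h,0,-3h$.
\end{proof}

\subsection{Walls}
We now go in the opposite direction, from modules to bundles. Fix a window $J=(s,s+1)$.

\begin{lemma}\label{extend}
Every modifying module $N$ extends from $U$ to a bundle on $X$ whose restriction $F$ to $S$ satisfies $\Ext^{>0}(F,F)=0$ and has all its Harder-Narasimhan slopes in $J$.
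\end{lemma}

\begin{proof}
Choose a reflexive extension $\cN$, so that $F=\cN|_S$ is torsion-free. After twisting, all its Harder-Narasimhan slopes exceed $s$. Let $F_1\subset F$ be the part with slopes greater than $s+1$. If $F_1\neq0$, replace $\cN$ by $\ker(\cN\to F/F_1)(-1)$. This sheaf is reflexive, and its restriction is an extension of $F_1(-1)$ by $F/F_1$. So all slopes still exceed $s$, and the degree has dropped. The process must stop, and then all slopes lie in $J$.

Put $\cE=\mathcal{E}nd(\cN)$. Its restriction $\cE_S$ is torsion-free, with reflexive hull $\mathcal{E}nd(F^{**})$. The condition on slopes and Serre duality give
\[H^0(\cE_S^{**}(-1-j))=0=H^2(\cE_S(j))\quad\text{for }j\geq0.\]
We use the sequences $0\to\cE(j+1)\to\cE(j)\to\cE_S(j)\to0$. Descending induction shows that $H^2(\cE(j))=0$ for $j\geq0$. Also the maps $H^1(\cE(-j))\to H^1(\cE(-j-1))$ are injective for $j\geq0$. Their colimit is $H^1(U,\cE)$, which vanishes because $\End_R(N)$ is Cohen-Macaulay. So $H^1(\cE(-j))=0$ for $j\geq0$, and therefore
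\[H^1(\cE_S)=H^1(\cE_S(-1))=0.\]
The finite-length sheaf $\cE_S^{**}/\cE_S$ embeds in $H^1(\cE_S(-1))$, so it is zero. Thus $\cE$ has depth three at every closed point, and is locally free. Over a regular local ring, a reflexive module with free endomorphism module is free \cite[Theorem 4.4]{AG}. So $\cN$ is a bundle, and $\cE_S=\mathcal{E}nd(F)$.
\end{proof}

For integral $\lambda$, the next result follows from \cite[Theorem 1.3]{Da}. The half-integral case is what gives Theorem \ref{counter}(b).

\begin{prop}\label{wall}
For each $\lambda\in\frac12\Z$ there is an indecomposable module $N_\lambda$, with $\lambda(N_\lambda)=\lambda$, such that every modifying module $N$ with $\lambda(N)=\lambda$ is a sum of copies of $N_\lambda$.
\end{prop}

\begin{proof}
Let $E$ be a twist of some $\nu^*\OO(j)$ or $\nu^*\Omega^1(j)$ with $\xi(E)=\lambda\xi(h)$ and slope in $J$. It is exceptional, of rank $r\leq2$. By Lemmas \ref{curve} and \ref{lift} it defines an indecomposable module $N_\lambda$. Let $F$ be the bundle attached to $N$ by Lemma \ref{extend}, so that $\xi(F)=\xi(E)$. By the uniqueness in Lemma \ref{lift}, it is enough to show that $F$ is a sum of copies of $E$. By induction it is enough to split off one copy.

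The indecomposable summands $F_i$ of $F$ are good. Since $\Ext^{>0}(F,F)=0$, formula \eqref{chi} gives $Q(F_i,F_j)\leq0$, with strict inequality for $i=j$. By \eqref{bary}, some summand $A$ has $\pi_{\xi(E)}(A)<0$. Since $G\leq\frac14$, we obtain
\[Q(A,E)=G(\mu(A)-\mu(E))+\pi_{\xi(E)}(A)-1/r^2<0.\]
By \eqref{chi} and Lemma \ref{curve}(c,d), this forces $\mu(A)=\mu(E)$, and there is a nonzero map $\phi\colon E\to A$.

Restriction to $C$ is injective on $\Hom(E,A)$, by Lemma \ref{curve}(c). The bundle $E|_C$ is stable and $A|_C$ is indecomposable. By Atiyah's classification \cite{At}, $A|_C$ is the indecomposable iterated self-extension of $E|_C$ of some length $b$. Consequently $\Hom(E,A)$ is one-dimensional, and
\[\End(A)=\End(A|_C)=\C[\theta]/\theta^b,\qquad\theta\phi=0.\]
At each point of $C$, the fibre of $A$ is free over $\C[\theta]/\theta^b$, and $\phi$ identifies the fibre of $E$ with the kernel of $\theta$. These conditions are open, and $C$ is ample, so they hold outside a finite set. There $A$ is an iterated extension of $b$ copies of $E$. Hence $\xi(A)=\xi(E)$.

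Now $\chi(A,A)=b$, so $\eps(A)=-1/(br^2)$, and \eqref{chi} gives $\chi(E,A)=(b+1)/2$. But $\chi(E,A)\leq\dim\Hom(E,A)=1$. Thus $b=1$, and $\phi$ is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Let $N$ be a modifying module with indecomposable summands $N_i$. No $\lambda\in\frac12\Z$ can lie strictly between $\lambda(N_1)$ and $\lambda(N_2)$. For otherwise some sum $N_1^{\oplus a}\oplus N_2^{\oplus b}$ with $a,b>0$ would be a sum of copies of $N_\lambda$, contradicting the Krull-Schmidt theorem. So for some integer $j$ we have
\[j/2\leq\lambda(N_i)\leq(j+1)/2\quad\text{for all }i.\]
If $N$ has at least two non-isomorphic indecomposable summands, then $j=j(N)$ is unique, because by Proposition \ref{wall} they cannot both lie at the same endpoint.

Take $M$ as in Proposition \ref{nccr}. It has at least three non-isomorphic indecomposable summands. The same is then true throughout the mutation class of $M$, or of any of its twists. Each mutation keeps at least two of them, and so preserves $j$. Twisting by the class $ih\in\Cl(R)$ adds $2i$ to $j$. This proves (a).

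Suppose that $\End_R(N)$ and $\End_R(N')$ are Morita equivalent over $R$. After changing the multiplicities of the summands of $N'$, they are isomorphic $R$-algebras. The corresponding Azumaya algebras on $U$ are then isomorphic, so $N'|_U\cong N|_U\otimes L$ for a line bundle $L$. Hence $j(N)$ and $j(N')$ have the same parity. Since $j(M)=-1$ and $j(M^*)=0$, this proves (b).
\end{proof}

\end{document}
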